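\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\widetilde{H}}

\begin{document}

\title{Smallest cycles in Coxeter complexes and their Betti tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how few vertices an induced subcomplex of a Coxeter complex can have if its homology in a given degree is nonzero. For every Coxeter group, the minimum is attained by the link of a face. This follows from a symmetrization theorem for simplicial complexes with an action of a reflection group. As an application, we find all nonzero positions in the Betti table of every irreducible finite Coxeter complex and, under a condition on the Coxeter graph, the first entry of a row. In type $A$, this settles the cases left open by Conca, Juhnke-Kubitzke and Welker.
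\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. All homology groups are taken with coefficients in $K$. For a simplicial complex $\Delta$ and a set $P$ of vertices, we write $\Delta_P$ for the induced subcomplex on $P$. If $\Delta$ is finite, then Hochster's formula \cite[Theorem 5.5.1]{BH} expresses the graded Betti numbers of its Stanley--Reisner ring as
\begin{equation}\label{hochster}
\beta_{i,i+j}(K[\Delta])=\sum_{|P|=i+j}\dim_K \HH_{j-1}(\Delta_P).
\end{equation}
Thus the $j$\textsuperscript{th} row of the Betti table begins at the smallest induced subcomplex with nonzero $(j-1)$\textsuperscript{st} homology. The question of where the rows of a Betti table begin and end has received much attention since the work of Ein and Lazarsfeld \cite{EL} on high Veronese embeddings. In this paper, we answer it for Coxeter complexes.

We begin with some notation. Let $(W,S)$ be a Coxeter system of finite rank $n=|S|$. For $I\subset S$, let $W_I$ be the subgroup generated by $I$. We call $I$ \emph{spherical} if $W_I$ is finite. The \emph{Coxeter complex} $\Sigma$ has a vertex $wv_s$ for every $s\in S$ and every coset $wW_{S\setminus\{s\}}$, and its facets are the sets $\{wv_s: s\in S\}$ with $w\in W$. The link $L_I$ of the face $\{v_s:s\notin I\}$ is an induced subcomplex, isomorphic to the Coxeter complex of $W_I$. If $I$ is spherical, then $L_I$ is a sphere of dimension $|I|-1$ with
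\[
\nu(I):=\sum_{s\in I}\,[W_I:W_{I\setminus\{s\}}]
\]
vertices. We put
\[
\nu_j:=\min\{\nu(I): I\subset S \text{ spherical},\ |I|=j\},
\]
and we call a spherical set $I$ \emph{optimal} if $\nu(I)=\nu_{|I|}$. If $W$ is finite, then $N:=\nu(S)$ is the number of vertices of $\Sigma$.

Coxeter complexes are flag, and a flag complex with nonzero $(j-1)$\textsuperscript{st} homology has at least $2j$ vertices (see \cite[Section 3]{CJW}). Conca, Juhnke-Kubitzke and Welker \cite{CJW} studied the type $A_n$, where $\Sigma$ is the barycentric subdivision of the boundary of an $n$-simplex. This case is the basis of their analysis of iterated barycentric and edgewise subdivisions. In our notation, \cite[Theorem 3.2]{CJW} says that $\beta_{i,i+j}(K[\Sigma])$ is nonzero for $\nu_j\leq i+j\leq N-\nu_{n-j}$, and zero for $i+j<2j$ and for $i+j>N-2(n-j)$. The remaining positions, whose number is exponential in $n$, were left undetermined. The end of the first row in type $A$ is known in another language: it is given by the largest total size of a cross-Sperner pair of set families. This size was found for large $n$ in \cite{GLPPS} and for all $n$ in \cite{BKMW,GHM}. A related problem for arbitrary finite Coxeter groups, the minimum distance of Coxeter codes, was recently solved by Barg, Gashi and Xu \cite{BGX}, also with an answer in terms of parabolic subgroups.

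We show that, for every Coxeter group and in every degree, no induced subcomplex with nonzero homology is smaller than the smallest link. We write $f_k(\Delta)$ for the number of $k$-dimensional faces of $\Delta$.

\begin{theorem}\label{smallest}
Let $(W,S)$ be a Coxeter system of finite rank, let $j\geq 1$, and let $P$ be a finite set of vertices of $\Sigma$ with $\HH_{j-1}(\Sigma_P)\neq 0$. Then for every $k\geq0$ there is a spherical set $I\subset S$ with $|I|=j$ and $f_k(L_I)\leq f_k(\Sigma_P)$. In particular, the least possible value of $|P|$ is $\nu_j$.
\end{theorem}

In Section \ref{sect:folding} we prove a more general statement, Theorem \ref{general}. It applies to every simplicial complex that is built by reflecting a finite fundamental domain, and it reduces the search for a smallest cycle to a search inside that domain.

Next, we ask whether links are the only extremal subcomplexes. We say that $I\subset S$ is \emph{rigid} if every element of $S\setminus I$ is joined, in the Coxeter graph, to at least two connected components of $I$.

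\begin{theorem}\label{rigid}
Let $W$ be finite, let $1\leq j\leq n$, and suppose that every optimal set of cardinality $j$ is rigid. If $|P|=\nu_j$ and $\HH_{j-1}(\Sigma_P)\neq 0$, then $\Sigma_P=wL_I$ for some $w\in W$ and some optimal set $I$ of cardinality $j$.
\end{theorem}

The hypothesis holds, for instance, in the types $A_n$ and $B_n$ whenever $j>n/2$. From Theorems \ref{smallest} and \ref{rigid} we deduce the following description of the Betti table, which does not depend on $K$.

\begin{theorem}\label{betti}
Let $W$ be a finite Coxeter group of rank $n$ and let $1\leq j\leq n-1$.
\begin{itemize}
\item[(i)] If $W$ is irreducible, then $\beta_{i,i+j}(K[\Sigma])\neq 0$ if and only if
\[
\nu_j\leq i+j\leq N-\nu_{n-j}.
\]
\item[(ii)] If every optimal set of cardinality $j$ is rigid, then the first nonzero entry of the $j$\textsuperscript{th} row is
\[
\beta_{\nu_j-j,\,\nu_j}(K[\Sigma])=\sum_{I \text{ optimal},\ |I|=j}[W:W_I].
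\]
\item[(iii)] If fewer than $\nu_{n-j}$ vertices are deleted from $\Sigma$, then the $j$-skeleton of the remaining complex is Cohen--Macaulay of dimension $j$. This fails for some set of $\nu_{n-j}$ vertices.
\end{itemize}
\end{theorem}

For $j=1$, part (iii) says that the vertex connectivity of the graph of $\Sigma$ equals its minimum degree. The general lower bound for flag spheres of dimension $n-1$ is $2n-2$, by Athanasiadis \cite{At}.

\section{Folding along walls}\label{sect:folding}

This section contains the proofs of Theorems \ref{smallest} and \ref{rigid}. The idea is to cut a smallest cycle along a wall and to replace one half by the mirror image of the other. Doubling arguments of this kind are familiar from the chessboard estimates of statistical mechanics \cite{FILS}, and Conlon and Lee \cite{CL} used sequences of folds in finite reflection groups to prove inequalities for graph norms. We refer to \cite{BB,Da,Hu} for the basic facts on Coxeter groups.

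We work with the following simplicial version of the basic construction in \cite[Chapter 5]{Da}. Let $Y$ be a finite simplicial complex with vertex set $V$, and let a subset $S(v)\subset S$ be given for each $v\in V$. For a face $F$ of $Y$, put $S(F):=\bigcap_{v\in F}S(v)$, where $S(\emptyset):=S$. Let $U$ be the simplicial complex with a vertex $wv$ for every $v\in V$ and every coset $wW_{S(v)}$, and with faces
\[
wF:=\{wv:v\in F\}\qquad (w\in W,\ F\in Y).
\]
The group $W$ acts on $U$, and the stabilizer of a face $F$ of $Y$ is $W_{S(F)}$. We orient the faces of $U$ by a fixed ordering of $V$, so that the action preserves orientations. If $Y$ is the simplex on $\{v_s:s\in S\}$ and $S(v_s)=S\setminus\{s\}$, then $U=\Sigma$.

For $Q\subset V$ and $T\subset S$, the faces $F$ of $Y_Q$ with $S(F)\cap T\neq\emptyset$ span a subcomplex of the augmented chain complex of $Y_Q$. We denote the quotient by $C(Q,T)$. It computes the homology of $Y_Q$ relative to the mirrors of the elements of $T$.

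We fix an integer $j\geq 1$. A pair $(Q,T)$ is called \emph{admissible} if $T$ is spherical and $H_{j-1}(C(Q,T))\neq0$. A finite set $P$ of vertices of $U$ is called \emph{essential} if $\HH_{j-1}(U_P)\neq 0$. A \emph{weight} is a $W$-invariant function $\omega$ from the faces of $U$ to $\ZZ_{\geq0}$, and $\omega(P)$ denotes the sum of its values on all faces of $U_P$.

\begin{theorem}\label{general}
If $(Q,T)$ is admissible, then $W_TQ$ is essential. For every weight $\omega$ and every essential set $P$, there is an admissible pair $(Q,T)$ with $\omega(W_TQ)\leq\omega(P)$.
\end{theorem}

The proof needs three lemmas. Let $\ell$ be the length function of $W$. A vertex $x=wv$ of $U$ has a unique shortest representative in $wW_{S(v)}$, and we write $\ell(x)$ for its length. For two vertices in the same orbit, we write $x\leq y$ if their shortest representatives are so related in the Bruhat order. Given $s\in S$, we call $x$ \emph{$s$-positive} if $\ell(sx)=\ell(x)+1$ and \emph{$s$-negative} if $\ell(sx)=\ell(x)-1$. We put $\pi_s(x):=sx$ if $x$ is $s$-negative, and $\pi_s(x):=x$ otherwise.

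\begin{lemma}\label{sides}
Let $s\in S$.
\begin{itemize}
\item[(i)] Every vertex of $U$ is $s$-positive, $s$-negative, or fixed by $s$.
\item[(ii)] If $\ell(sw)>\ell(w)$, then no vertex $wv$ with $v\in V$ is $s$-negative. No face of $U$ contains both an $s$-positive and an $s$-negative vertex.
\item[(iii)] The map $\pi_s$ preserves the order $\leq$, and $\pi_s(x)\leq x$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be the shortest representative of $x=wv$. If $\ell(su)<\ell(u)$, then $su$ is the shortest representative of $sx$. If $\ell(su)>\ell(u)$, then either $su$ is the shortest representative of $sx$ or $sx=x$, by \cite[Corollary 2.5.2]{BB}. This gives (i).

Write $w=ua$ with $a\in W_{S(v)}$, so that $\ell(w)=\ell(u)+\ell(a)$. If $x$ is $s$-negative, then $\ell(sw)\leq\ell(su)+\ell(a)<\ell(w)$. This is the first claim of (ii). Applied to $w$ or to $sw$, it shows that a face $wF$ has no $s$-negative vertex or no $s$-positive vertex.

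Finally, the shortest representative of $\pi_s(x)$ is the smaller one of $u$ and $su$. By the lifting property \cite[Proposition 2.2.7]{BB}, the relation $u\leq u'$ implies $\min(u,su)\leq\min(u',su')$. This proves (iii).
\end{proof}

The next lemma is a form of Davis' computation of the homology of the basic construction \cite[Section 8.1]{Da}. We include the short argument.

\begin{lemma}\label{davis}
Let $Q\subset V$ and $J\subset S$.
\begin{itemize}
\item[(i)] The faces of $U_{W_JQ}$ are the sets $wF$ with $w\in W_J$ and $F\in Y_Q$.
\item[(ii)] If $\HH_{j-1}(U_{W_JQ})\neq0$, then $(Q,T)$ is admissible for some $T\subset J$.
\item[(iii)] If $(Q,J)$ is admissible, then $W_JQ$ is essential.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $wF\subset W_JQ$. Then $F\subset Q$. After translating by an element of $W_J$, we may assume that $w$ is the shortest element of $W_Jw$. By Lemma \ref{sides} (ii), no vertex $x$ of $wF$ is $s$-negative for any $s\in J$. On the other hand, the shortest representative of $x$ lies in $W_J$, because $x\in W_JQ$. Hence $\ell(x)=0$, and $wF=F$.

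(ii) List the elements $w_1,w_2,\dots$ of $W_J$ by increasing length, and filter $U_{W_JQ}$ by the subcomplexes $w_1Y_Q\cup\dots\cup w_kY_Q$. A face $w_kF$ is new at step $k$ if and only if $w_k$ is the shortest element of $w_kW_{S(F)\cap J}$. This means that $S(F)$ is disjoint from
\[
T_k:=\{s\in S:\ell(w_ks)<\ell(w_k)\}\subset J.
\]
So the $k$\textsuperscript{th} quotient of the filtered augmented chain complex is $C(Q,T_k)$, and one of these quotients has nonzero homology in degree $j-1$. Every descent set $T_k$ is spherical by \cite[Lemma 4.7.2]{Da}.

(iii) The assignment $F\mapsto\sum_{w\in W_J}(-1)^{\ell(w)}wF$ kills every face that is fixed by an element of $J$. It therefore defines a chain map from $C(Q,J)$ to the augmented chain complex of $U_{W_JQ}$. The last quotient in the above filtration belongs to the longest element of $W_J$ and equals $C(Q,J)$. The composition of our chain map with the projection onto this quotient is $\pm\mathrm{id}$. Thus the chain map is injective on homology.
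\end{proof}

Fix a weight $\omega$. We call an essential set $P$ \emph{tight} if the pair $(\omega(P),|P|)$ is lexicographically minimal among all essential sets. No proper subset of a tight set is essential. Once $s\in S$ is chosen, we write $P^+$, $P^-$ and $P^0$ for the sets of $s$-positive, $s$-negative and $s$-fixed vertices in $P$. Then
\[
\pi_s^{-1}(P)=P^0\cup P^+\cup sP^+\qquad\text{and}\qquad \pi_s^{-1}(sP)=P^0\cup P^-\cup sP^-.
\]

\begin{lemma}\label{fold}
Let $P$ be tight and let $s\in S$ be such that $P^+\neq\emptyset$ and $P^-\neq\emptyset$.
\begin{itemize}
\item[(i)] There is a nonzero class in $\HH_{j-2}(U_{P^0})$ that vanishes both in $U_{P^0\cup P^+}$ and in $U_{P^0\cup P^-}$.
\item[(ii)] The sets $\pi_s^{-1}(P)$ and $\pi_s^{-1}(sP)$ are tight, and $|P^+|=|P^-|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A=U_{P^0\cup P^+}$, $B=U_{P^0\cup P^-}$ and $D=U_{P^0}$. By Lemma \ref{sides} (ii), we have $U_P=A\cup B$ and $A\cap B=D$. Since $P$ is tight, $\HH_{j-1}(A)=\HH_{j-1}(B)=0$. So the Mayer--Vietoris sequence
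\[
0\to\HH_{j-1}(U_P)\to\HH_{j-2}(D)\to\HH_{j-2}(A)\oplus\HH_{j-2}(B)
\]
yields a class $c$ as in (i).

Let $P'=\pi_s^{-1}(P)$ and $P''=\pi_s^{-1}(sP)$. Then $U_{P'}=A\cup sA$ and $A\cap sA=D$. As $s$ fixes $D$ pointwise, $c$ vanishes in $sA$ as well as in $A$. By the Mayer--Vietoris sequence of this union, $c$ is the image of a class in $\HH_{j-1}(U_{P'})$. Hence $P'$ is essential, and so is $P''$ by symmetry. Moreover,
\[
\omega(P')+\omega(P'')=2\omega(P)\qquad\text{and}\qquad |P'|+|P''|=2|P|.
\]
The minimality of $P$ now forces first $\omega(P')=\omega(P'')=\omega(P)$ and then $|P'|=|P''|=|P|$. This proves (ii).
\end{proof}

By a \emph{move} we mean replacing a tight set $P$ by $sP$, or by $\pi_s^{-1}(P)$ if both $P^+$ and $P^-$ are nonempty. Moves take tight sets to tight sets.
\medskip

\noindent{\sf Proof of Theorem \ref{general}:}
The first assertion is Lemma \ref{davis} (iii). For the second one, it suffices to prove the following statement, which will be used again for Theorem \ref{rigid}.
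\begin{itemize}
\item[$(\ast)$] Every tight set can be transformed by a finite sequence of moves into a set $W_TQ$ with $(Q,T)$ admissible.
\end{itemize}

Start with a tight set. Among all sets $P$ that can be reached from it by moves, consider those for which $\ell(P):=\sum_{x\in P}\ell(x)$ takes its least value $m$, and call them \emph{reduced}. All reduced sets lie in the finite set $\Omega:=\{x:\ell(x)\leq m\}$.

Let $P$ be reduced, and suppose that $P$ contains an $s$-negative vertex. Then $P$ also contains an $s$-positive vertex, since otherwise $\ell(sP)<\ell(P)$. So both $\pi_s^{-1}(P)$ and $\pi_s^{-1}(sP)$ can be reached by moves. By Lemma \ref{fold} (ii),
\[
\ell(\pi_s^{-1}(P))+\ell(\pi_s^{-1}(sP))=2\ell(P)+|P^+|-|P^-|=2m.
\]
Hence $\pi_s^{-1}(P)$ is reduced.

We now choose a reduced set $P_0$ and define $P_1,P_2,\dots$ as follows. If there is an $s_k\in S$ such that $P_{k-1}$ contains an $s_k$-negative vertex and $s_kP_{k-1}\neq P_{k-1}$, then we put $P_k:=\pi_{s_k}^{-1}(P_{k-1})$. Otherwise we stop. Every $P_k$ is reduced, and $P_k\neq P_{k-1}$ because $P_k$ is $s_k$-invariant. With $\varphi_k:=\pi_{s_1}\circ\dots\circ\pi_{s_k}$ we have
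\[
P_k=\{x\in\Omega:\varphi_k(x)\in P_0\}.
\]
By Lemma \ref{sides} (iii), $\varphi_k(x)=\varphi_{k-1}(\pi_{s_k}(x))\leq\varphi_{k-1}(x)$ for all $x$. As $P_k\neq P_{k-1}$, the inequality is strict for some $x\in\Omega$. Thus $\sum_{x\in\Omega}\ell(\varphi_k(x))$ decreases strictly with $k$, and the process stops at a reduced set $P$.

Let $J$ be the set of all $s\in S$ such that $P$ contains an $s$-negative vertex. Since the process has stopped, $P$ is $W_J$-invariant. Any $x\in P$ with $\ell(x)>0$ is $s$-negative for some $s$. This $s$ lies in $J$, so $sx$ is a shorter element of $P$. By induction on the length, $P=W_JQ$ with $Q:=P\cap V$. Lemma \ref{davis} (ii) gives a set $T\subset J$ such that $(Q,T)$ is admissible. Then $W_TQ$ is an essential subset of the tight set $P$, and therefore $P=W_TQ$.
\qed
\medskip

From now on, $U=\Sigma$.
\medskip

\noindent{\sf Proof of Theorem \ref{smallest}:}
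Let $Q=\{v_s:s\in I\}$. The face $F=\{v_s:s\in I'\}$ has $S(F)=S\setminus I'$. Hence $C(Q,T)$ has one basis element for every $I'$ with $T\subset I'\subset I$. This complex is zero if $T\not\subset I$, it is acyclic if $T\subsetneq I$, and it is one-dimensional and concentrated in degree $|I|-1$ if $T=I$. So $(Q,T)$ is admissible if and only if $T=I$ is spherical of cardinality $j$. In that case $\Sigma_{W_TQ}=L_I$ by Lemma \ref{davis} (i). It remains to apply Theorem \ref{general} to the weight that is $1$ on the $k$-dimensional faces and $0$ on all others.
\qed
\medskip

For the rest of the section, let $W$ be finite. We let $W$ act on a Euclidean space $E$ with a basis of simple roots $\alpha_s$ of unit length, and we identify the vertices $v_s$ with the dual basis. The faces of $\Sigma$ then span the cones of the reflection arrangement, and a vertex $x$ is $s$-positive if and only if $\langle x,\alpha_s\rangle>0$. We use the same symbol for an induced subcomplex and for its vertex set. For $J\subset S$, let $J^\perp$ be the set of elements of $S\setminus J$ that commute with every element of $J$.

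\begin{lemma}\label{cone}
Let $J\subset S$ and let $y\notin L_J$ be a vertex such that $G\cup\{y\}\in\Sigma$ for every face $G$ of $L_J$. Then $y=uv_r$ with $r\notin J$ and $u\in W_{J^\perp}$.
\end{lemma}

\begin{proof}
The vertex $y$ lies in the link of $\{v_s:s\in J\}$. So $y=uv_r$ with $r\notin J$, and the shortest representative $u$ lies in $W_{S\setminus J}$. Apply the letters of a reduced word for $u$ to $v_r$ one after another. Each letter $q$ is applied to a $q$-positive vertex, and so it subtracts a positive multiple of $\alpha_q$. Thus
\[
y=v_r-\sum_{q\notin J}c_q\alpha_q,
\]
where $c_q\geq0$ for all $q$, and $c_q>0$ if $q$ occurs in the word.

Let $s\in J$. The vertex $y$ is adjacent to both $v_s$ and $sv_s$, so $s$ fixes $y$ by Lemma \ref{sides}. Therefore
\[
0=\langle y,\alpha_s\rangle=-\sum_{q\notin J}c_q\langle\alpha_q,\alpha_s\rangle .
\]
Since $\langle\alpha_q,\alpha_s\rangle\leq0$ for all $q\notin J$, every letter of $u$ commutes with $s$.
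\end{proof}

\noindent{\sf Proof of Theorem \ref{rigid}:}
We use the weight $\omega=0$, so that the tight sets are the essential sets with $\nu_j$ elements. Call a set \emph{standard} if it is a translate of $L_I$ for an optimal $I$ of cardinality $j$. By $(\ast)$ and the proof of Theorem \ref{smallest}, every tight set can be transformed by moves into a standard one. So it is enough to show that a tight set $P$ is standard whenever a move $P\mapsto\pi_s^{-1}(P)$ takes it to a standard set.

After a translation, we are in the following situation. There are an optimal set $I$ and a reflection $t$ with root $\alpha$ such that $P$ and $L:=L_I$ have the same vertices in the half-space $\langle\,\cdot\,,\alpha\rangle\geq0$, and $L$ is $t$-invariant with vertices on both sides of the wall of $t$. We now let the superscripts $+,-,0$ refer to the sign of $\langle\,\cdot\,,\alpha\rangle$. Then $P^0=L^0$ and $|P^-|=|L^-|$. Our goal is to prove that $P^-\subset L$.

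Each $v_r$ with $r\notin I$ is adjacent to all vertices of $L$, and hence lies on the wall of $t$. So $t\in W_I$, and $\alpha$ lies in the span $E_I$ of the roots $\alpha_r$ with $r\in I$. Let $p:E\to E_I$ be the orthogonal projection. It preserves the inner product with $\alpha$, it maps every chamber of $W$ into a chamber of $W_I$, and it identifies $L$ with the Coxeter complex of $W_I$ in $E_I$.

Let $B=\Sigma_{P^0\cup P^-}$ and $D=\Sigma_{P^0}$. The map $p$ does not vanish on the geometric realization of $B$. Indeed, a point outside $D$ has negative inner product with $\alpha$, and $D$ is a subcomplex of $L$. By normalizing $p$, we obtain a continuous map from $B$ to the hemisphere
\[
H:=\{z\in E_I:\|z\|=1,\ \langle z,\alpha\rangle\leq0\},
\]
which sends $D$ homeomorphically onto the boundary of $H$. This map is surjective. Otherwise $B$ would retract onto $D$, because $H$ minus an interior point retracts onto its boundary, and this would contradict Lemma \ref{fold} (i).

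Let $x\in L^-$. By surjectivity, $p(x)$ is a nonnegative combination of the projections of the vertices of some face of $B$. These projections lie in one chamber of $W_I$, and $p(x)$ spans an extreme ray of that chamber. Hence some $y\in P^-$ projects onto the ray of $p(x)$. Since $|P^-|=|L^-|$, we obtain a bijection $x\mapsto y$ from $L^-$ to $P^-$. We extend it by the identity on $L^0$. Next, take a facet of $L$ that meets $L^-$, and an interior point of the corresponding chamber of $W_I$. This point lies in the projection of the cone over a face of $B$, and the vertices of that face must project onto all extreme rays of the chamber. So our bijection maps the chosen facet of $L$ to a face of $B$.

Let $I_0$ be the connected component of $I$ with $t\in W_{I_0}$, and put $J=I\setminus I_0$. Then $L$ is the join of $L_{I_0}$ and $L_J$, and $L_J\subset L^0$. For every $x\in L^-$ and every face $G$ of $L_J$, the set $G\cup\{x\}$ is a face of $L$. By the previous paragraph, $G\cup\{y\}\in\Sigma$ for every $y\in P^-$. Since $I$ is rigid, every element of $S\setminus I$ is joined to an element of $J$, and hence $J^\perp=I_0$. Lemma \ref{cone} now gives $y=uv_r$ with $u\in W_{I_0}$ and $r\notin J$. If $r\notin I$, then $y=v_r$ lies on the wall of $t$, which is impossible. So $r\in I_0$ and $y\in L$. Thus $P=L$.
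\qed

\begin{remark}
The rigidity hypothesis in Theorem \ref{rigid} cannot be dropped. In type $A_2$, the complex $\Sigma$ is a hexagon. It has nine pairs of nonadjacent vertices, and only six of them are links. We do not classify the extremal sets in the non-rigid case. Also, our proof relies on the reflections of $\Sigma$ and gives no information about thick buildings.
\end{remark}

\section{Applications to Betti tables}

We now deduce Theorem \ref{betti} and make it explicit in several types. For finite $W$, the complex $\Sigma$ is a sphere of dimension $n-1$. Let $P^c$ denote the complement of $P$ in the vertex set of $\Sigma$. By Alexander duality, $\HH_{j-1}(\Sigma_P)$ and $\HH_{n-j-1}(\Sigma_{P^c})$ have the same dimension. So, for $0\leq j\leq n-1$, Theorem \ref{smallest} gives
\begin{equation}\label{range}
\HH_{j-1}(\Sigma_P)\neq0\quad\Longrightarrow\quad \nu_j\leq|P|\leq N-\nu_{n-j},
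\end{equation}
where $\nu_0=0$. To show that there are no gaps between these bounds, we need one more observation.

\begin{lemma}\label{half}
If $W$ is finite and irreducible and $I\subsetneq S$, then $\nu(I)\leq N/2$.
\end{lemma}

\begin{proof}
The Gram matrix of the simple roots is positive definite and has the form $\mathrm{Id}-M$, where $M$ is nonnegative and irreducible. So the spectral radius of $M$ is less than $1$, and all entries of $(\mathrm{Id}-M)^{-1}=\sum_{k\geq0}M^k$ are positive. These entries are the numbers $\langle v_r,v_s\rangle$. Now choose $s\notin I$. As $W_I$ fixes $v_s$, every vertex of $L_I$ has positive inner product with $v_s$. The antipodal map permutes the rays of the reflection arrangement, so at most half of these rays have this property.
\end{proof}

\noindent{\sf Proof of Theorem \ref{betti}:}
(i) The condition is necessary by \eqref{hochster} and \eqref{range}. For the converse, let $I\subset S$ with $|I|=j$. The complexes $L_I$ and $L_{S\setminus I}$ have no common vertex. Let $P$ be any set that contains $L_I$ and is disjoint from $L_{S\setminus I}$. The face $\{v_s:s\in I\}$ has link $L_{S\setminus I}$ in $\Sigma$, so it is a maximal face of $\Sigma_P$. It also occurs in the fundamental cycle of $L_I$. Hence this cycle is not a boundary in $\Sigma_P$. This shows that $\beta_{i,i+j}(K[\Sigma])\neq0$ whenever
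\[
\nu(I)\leq i+j\leq N-\nu(S\setminus I).
\]
By Lemma \ref{half}, this interval contains $N/2$ for every $I$. Choosing first $I$ and then $S\setminus I$ to be optimal, we obtain two intervals that together cover $[\nu_j,N-\nu_{n-j}]$.

(ii) By \eqref{hochster} and Theorem \ref{rigid}, the Betti number in question is the number of distinct spheres $wL_I$ with $I$ optimal and $|I|=j$. For a rigid set $I$, we have $I^\perp=\emptyset$. So by Lemma \ref{cone}, the vertices outside $L_I$ that form a cone over $L_I$ are exactly the $v_r$ with $r\notin I$. Thus the face $w\{v_r:r\notin I\}$ is determined by its link $wL_I$. For each $I$ there are $[W:W_I]$ such faces.

(iii) Let $X$ be a set of fewer than $\nu_{n-j}$ vertices and let $\Gamma=\Sigma_{X^c}$. Suppose that $P\subset X^c$ and $\HH_{k-1}(\Sigma_P)\neq0$. We claim that
\[
|P|-k\leq N-|X|-j-1.
\]
This is clear for $k>j$. Let $k\leq j$. The sequence $\nu_0,\nu_1,\dots,\nu_n$ is strictly increasing, because $L_{I'}\subsetneq L_I$ for $I'\subsetneq I$. Hence \eqref{range} yields
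\[
|P|-k\leq N-\nu_{n-k}-k\leq N-\nu_{n-j}-j\leq N-|X|-j-1.
\]
By \eqref{hochster} and the Auslander--Buchsbaum formula, $K[\Gamma]$ has depth at least $j+1$. This means that the $j$-skeleton of $\Gamma$ is Cohen--Macaulay of dimension $j$ (see \cite[Exercise 5.1.23]{BH}).

On the other hand, let $I$ be optimal with $|I|=n-j$. If we delete the $\nu_{n-j}$ vertices of $L_I$, then $\{v_s:s\notin I\}$ becomes a maximal face of dimension $j-1$. So the $j$-skeleton is no longer pure of dimension $j$.
\qed
\medskip

The number $\nu(I)$ is additive over the connected components of $I$. It equals $2^m-2$ for a component of type $A_{m-1}$ and $3^m-1$ for a component of type $B_m$. This makes the numbers $\nu_j$ easy to compute.

\begin{example}\label{typeA}
Let $W$ be of type $A_{d-1}$. Then $N=2^d-2$, and $\Sigma$ has the same Betti numbers as the barycentric subdivision of the $(d-1)$-simplex, which is a cone over $\Sigma$. A set $I$ of cardinality $j$ corresponds to a composition $(a_1,\dots,a_c)$ of $d$ into $c=d-j$ positive parts, and $\nu(I)=\sum_i(2^{a_i}-2)$. So $I$ is optimal if and only if the parts differ by at most one. Writing $d=ac+b$ with $0\leq b<c$, we get
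\begin{equation}\label{nuA}
\nu_j=(c+b)2^a-2c.
\end{equation}
The difference $\nu_j-j$ is the number $m_j$ of \cite[Definition 3.1]{CJW}. Thus Theorem \ref{betti} (i) shows that all Betti numbers left undetermined in \cite[Theorem 3.2]{CJW} are zero. If $j\geq d/2$, then all parts are at least $2$, the optimal sets are rigid, and the $j$\textsuperscript{th} row begins with
\[
\beta_{\nu_j-j,\,\nu_j}(K[\Sigma])=\binom{c}{b}\frac{d!}{\big((a+1)!\big)^{b}\,(a!)^{c-b}}.
\]
\end{example}

\begin{example}
Let $W$ be of type $B_n$, so that $\Sigma$ is the barycentric subdivision of the boundary of the $n$-cube and $N=3^n-1$. A set $I$ of cardinality $j$ consists of $n-j$ parts of type $A$ and one part of type $B$, each possibly empty. Hence $\nu_j$ is the sum of the $j$ smallest terms in $n-j$ copies of the sequence $2,4,8,\dots$ and one copy of the sequence $2,6,18,\dots$. If $j>n/2$, then no part of an optimal set is empty, and Theorem \ref{betti} (ii) applies.

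In type $E_8$ we have $N=881760$ and $(\nu_1,\dots,\nu_7)=(2,4,6,8,12,16,38)$. The only optimal set of cardinality $7$ is the complement of the branch node, which is rigid. So the seventh row begins with $\beta_{31,38}=483840$.
\end{example}

Theorem \ref{smallest} for infinite groups also has consequences for finite complexes. Recall that the \emph{$r$\textsuperscript{th} edgewise subdivision} of the $(d-1)$-simplex has as vertices the points $y\in\ZZ^{d-1}$ with $0\leq y_1\leq\dots\leq y_{d-1}\leq r$. A set of vertices is a face if $y-y'$ or $y'-y$ lies in $\{0,1\}^{d-1}$ for any two of its elements $y,y'$.

\begin{corollary}
Let $r\geq d\geq2$ and let $\Delta$ be the $r$\textsuperscript{th} edgewise subdivision of the $(d-1)$-simplex. For $1\leq j\leq d-1$, the least $i$ with $\beta_{i,i+j}(K[\Delta])\neq0$ is $\nu_j-j$, where $\nu_j$ is given by \eqref{nuA}.
\end{corollary}

\begin{proof}
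The same rule defines on all of $\ZZ^{d-1}$ the Coxeter complex of affine type $\widetilde A_{d-1}$, and $\Delta$ is an induced subcomplex of it. The Coxeter graph is a cycle with $d$ nodes (for $d=2$, two nodes joined by an edge with label $\infty$). Removing $c=d-j$ nodes leaves $c$ possibly empty paths with $j$ nodes in total. So the number $\nu_j$ of this Coxeter system is again given by \eqref{nuA}, and Theorem \ref{smallest} shows that $\beta_{i,i+j}(K[\Delta])=0$ for $i+j<\nu_j$.

Since $r\geq d$, all neighbors of the vertex $(1,2,\dots,d-1)$ belong to $\Delta$. They induce a Coxeter complex of type $A_{d-1}$, which contains an induced $(j-1)$-sphere with $\nu_j$ vertices by Example \ref{typeA}.
\end{proof}

\end{document}
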